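# A short proof of the optimal convergence rate for degrees in preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Peköz, Röllin and Ross says that the normalised degree of a fixed vertex in a preferential attachment graph on $n$ vertices is at Kolmogorov distance of exact order $n^{-1/2}$ from its limit. We give a short elementary proof. One step of the graph process dilates the linearly interpolated distribution function of the degree and then interpolates it again, and the bounds on the interpolation errors telescope. The proof also shows that the distance for vertex $i$ has order $\sqrt{i/n}$, uniformly in $i$ and $n$, with explicit constants.

## 1. The theorem

We consider the two models of [10]. In both, $G_{n+1}$ is obtained from $G_n$ by adding a vertex $n+1$ and one edge leaving it. A loop contributes two to the degree.

* **Model 1.** $G_2$ is a single edge between vertices 1 and 2. Vertex $n+1$ attaches to $j\le n$ with probability $\deg(j)/(2n-2)$.
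* **Model 2.** $G_1$ is a single vertex with a loop. Vertex $n+1$ attaches to $j\le n$ with probability $\deg(j)/(2n+1)$, and to itself with probability $1/(2n+1)$.

Let $W_{n,i}$ be the degree of vertex $i$ in $G_n$, and let $b_{n,i}=(\mathbb E W_{n,i}^2)^{1/2}$. Let $K_s$ be the distribution function with density

$$
\kappa_s(x)=\Gamma(s)\sqrt{\frac{2}{s\pi}}\;e^{-x^2/(2s)}\,U\Big(s-1,\frac12,\frac{x^2}{2s}\Big),\qquad x>0,
$$

where $U$ is the confluent hypergeometric function of the second kind. For a random variable $X$ and a distribution function $H$, write $d_K(X,H)=\sup_x|\mathbb P(X\le x)-H(x)|$.

**Theorem.** *In Model 1 let $2\le i\le n$ and $s=i-1$. In Model 2 let $1\le i\le n$ and $s=i-\frac12$. Then*

$$
\frac1{14}\sqrt{\frac in}\;\le\; d_K\Big(\frac{W_{n,i}}{b_{n,i}},\,K_s\Big)\;\le\;7\sqrt{\frac in}.
$$

### Previous results

The existence of the limits goes back to Móri [9] and Janson [7]. The main theorem of Peköz, Röllin and Ross [10, Theorem 1.1] states lower and upper bounds $c/\sqrt n$ and $C/\sqrt n$, with unspecified constants depending on $i$. Their argument develops Stein's method for a second order differential operator and constructs a coupling with a double size biased urn.

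The same authors later noted [11, Section 1.2] that the proof of [10, Lemma 4.2] has an error in its last line, so that the rate proved there is $n^{-1/2}\log n$. In [11] they obtained the rate $n^{-1/2}$ for $s=\frac12$ and $s=1$ by developing Stein's method for generalized gamma laws. In [12] they combined that theory with couplings of Pólya urns to beta variables. This gave the rate $n^{-1/2}$ for the joint law of any fixed number of degrees, with a constant that is not made explicit. The route through [11] and [12] is the only complete proof for general $i$ that I know of.

There are other methods for related chains. Flajolet, Dumas and Puyhaubert [6] prove local limit theorems for balanced triangular urns by complex analysis. Dolera and Favaro [5] prove a Berry–Esseen bound for the number of blocks in a Ewens–Pitman partition, using a quantitative Laplace method and Poisson approximation. Janson [8] treats the classical Pólya urn using its exact distribution.

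### What is new

The new ingredient is Lemma 1, which gives the rate directly from the one-step recursion of the chain. Its proof uses no Stein equation, coupling or exact distribution formula, and needs no information about the limit. What remains is a routine moment calculation, which identifies the limit and the normalisation.

The Theorem contains [10, Theorem 1.1], with $c=\sqrt i/14$ and $C=7\sqrt i$. To my knowledge, the sharp dependence on $i$ is also new.

No result of [10, 11, 12] is used. We quote only the method of moments and textbook formulas for $\Gamma$ and $U$. The formulas for $U$ are needed only because $\kappa_s$ is defined through $U$.

## 2. The interpolation lemma

**Lemma 1.** *Let $(X_n)_{n\ge m}$ be integer-valued random variables, and let $A$ and $(N_n)_{n\ge m}$ be constants with $X_m\le A$ and $1\le X_n\le N_n-2$. Suppose that, given $X_n$,*

$$
X_{n+1}=\begin{cases}X_n+1&\text{with probability }X_n/N_n,\\ X_n&\text{otherwise.}\end{cases}\tag{1}
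$$

*Put $q_n=\prod_{j=m}^{n-1}(1-1/N_j)$. Then there is a distribution function $H$ such that*

$$
d_K(q_nX_n,H)\le (A+1)\,q_n\qquad\text{for all }n\ge m .
$$

**Proof.** For $k\in\mathbb Z$ put

$$
p_n(k)=\mathbb P(X_n=k),\qquad v_n(k)=k\,\big(p_n(k)-p_n(k+1)\big).
$$

When considering the step from $n$ to $n+1$, write $N=N_n$ and $\rho=1-1/N=q_{n+1}/q_n$.

*Step 1: a maximum principle.* By (1),

$$
p_{n+1}(k)=\Big(1-\frac kN\Big)p_n(k)+\frac{k-1}N\,p_n(k-1).
$$

Subtract the same equation at $k+1$ and multiply by $k$. This gives

$$
v_{n+1}(k)=\Big(1-\frac{k+1}N\Big)v_n(k)+\frac kN\,v_n(k-1).
$$

Since $1\le X_{n+1}\le N-1$, we have $p_{n+1}(k)=0$ unless $1\le k\le N-1$, and $v_{n+1}(k)=0$ unless $0\le k\le N-1$. In these respective ranges, the two coefficients in each recursion are nonnegative and sum to $\rho$. As $p_m\le1$ and $|v_m|\le A$, induction gives

$$
p_n(k)\le q_n,\qquad |v_n(k)|\le Aq_n\qquad\text{for all }k. \tag{2}
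$$

*Step 2: one step is a dilation followed by interpolation.* Let $F_n$ equal $\mathbb P(X_n\le k)$ at each integer $k$ and be linear in between. Thus $F_n$ has slope $p_n(k)$ on $[k-1,k]$. If $0\le k\le N$, then $\rho k=k-k/N$ lies in that interval, so by (1),

$$
F_{n+1}(k)=F_n(k)-\frac kN\,p_n(k)=F_n(\rho k). \tag{3}
$$

For $k<0$ both $F_{n+1}(k)$ and $F_n(\rho k)$ are 0, and for $k>N$ both are 1. Hence the continuous piecewise linear function

$$
D(x)=F_n(\rho x)-F_{n+1}(x)
$$

vanishes at every integer.

Away from the integers, $D$ has corners only at points $k/\rho$ with $p_n(k)\ne p_n(k+1)$. For such $k$ we have $0\le k\le N-2$, so

$$
\frac k\rho-k=\frac{k}{\rho N}=\frac k{N-1}\in[0,1).
$$

On each interval $[k,k+1]$, therefore, either $D$ vanishes or its graph is a tent, possibly inverted, with apex at $k/\rho$. The two slopes of the tent have opposite signs and differ by $\rho\,|p_n(k)-p_n(k+1)|$. So each slope is at most this in absolute value, and the height of the tent is at most

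$$
\rho\,|p_n(k)-p_n(k+1)|\cdot\frac{k}{\rho N}=\frac{|v_n(k)|}{N}.
$$

By (2), it follows that

$$
\|D\|_\infty\le \frac{Aq_n}{N}=A\,(q_n-q_{n+1}). \tag{4}
$$

*Step 3: telescoping.* Put $H_n(x)=F_n(x/q_n)$. Then $H_n(x)-H_{n+1}(x)=D(x/q_{n+1})$. Summing (4) shows that the distribution functions $H_n$ converge uniformly to a distribution function $H$, and that $\|H_n-H\|_\infty\le Aq_n$. Finally, by (2),

$$
|\mathbb P(q_nX_n\le x)-H_n(x)|\le\max_k p_n(k)\le q_n .\qquad\blacksquare
$$

The language comes from numerical analysis. Identity (3) is the upwind scheme of Courant, Isaacson and Rees [4] for a transport equation, and Step 1 is the usual stability argument for such schemes.

## 3. Two facts about the limit law

The moment formula below is known [7, 10]. We include a proof for completeness.

**Lemma 2.** *Let $s\in\{\frac12,1,\frac32,\dots\}$. Then $\kappa_s$ is a probability density with $x\kappa_s(x)\le1$ for all $x>0$. The law $K_s$ is determined by its moments, which are*

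$$
\int_0^\infty x^r\kappa_s(x)\,dx=\Big(\frac s2\Big)^{r/2}\frac{r!\,\Gamma(s)}{\Gamma(s+r/2)},\qquad r=0,1,2,\dots \tag{5}
$$

**Proof.** We use the following formulas from [1, Chapter 13]:

$$
\frac{d}{dz}\big(e^{-z}U(a,b,z)\big)=-e^{-z}U(a,b+1,z),\qquad U(a,\tfrac32,z)=z^{-1/2}\,U(a-\tfrac12,\tfrac12,z),
$$

$$
U(0,b,z)=1,\qquad U(a,\tfrac12,0+)=\frac{\sqrt\pi}{\Gamma(a+\frac12)}\quad(a\ge0),\qquad U(a,b,z)\sim z^{-a}\quad(z\to\infty).
$$

Put $g_s(x)=\pi^{-1/2}e^{-x^2/4}\,U(s-1,\frac12,x^2/4)$. Then $\kappa_s(x)=\Gamma(s)\lambda\, g_s(\lambda x)$ with $\lambda=\sqrt{2/s}$. The formulas show that each $g_s$ has a Gaussian tail, and that

$$
g_{s+1/2}'=-g_s,\qquad g_{s+1/2}(0+)=\frac1{\Gamma(s)},\qquad g_1(x)=\pi^{-1/2}e^{-x^2/4}.
$$

Integrating by parts $r$ times gives

$$
\int_0^\infty x^rg_s(x)\,dx=r!\int_0^\infty g_{s+r/2}(x)\,dx=\frac{r!}{\Gamma(s+r/2)},
$$

which is (5).

We have $g_{1/2}=-g_1'>0$ and $g_{s+1/2}(x)=\int_x^\infty g_s$. By induction, every $g_s$ is positive, and $g_s$ is decreasing for $s\ge1$. So $\kappa_s$ is a probability density, and for $s\ge 1$ we get $x\kappa_s(x)\le\int_0^x\kappa_s\le1$. For $s=\frac12$ we have $x\kappa_{1/2}(x)=2x^2e^{-x^2}\le2/e$. The Gaussian tail implies that $K_s$ is determined by its moments [2, Theorem 30.1]. $\blacksquare$

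## 4. Proof of the Theorem

Fix $i$, and write $X_n=W_{n,i}$ and $b_n=b_{n,i}$. For $n\ge i$, the process $X_n$ satisfies (1), with $N_n=2n-2$ in Model 1 and $N_n=2n+1$ in Model 2. In both models

$$
N_{n+1}=N_n+2,\qquad n\le N_n\le3n,\qquad i/2\le s\le i .
$$

Put $\beta_n=\sqrt{N_n/s}$.

### Moments

This calculation is standard; compare [9]. Let $x^{(r)}=x(x+1)\cdots(x+r-1)$. Since $x\big((x+1)^{(r)}-x^{(r)}\big)=r\,x^{(r)}$, a step of the form (1) with denominator $N$ multiplies $\mathbb EX^{(r)}$ by $1+r/N$.

In both models, $X_n$ is obtained from the value 1 by steps with denominators $2s,2s+2,\dots,N_n-2$. (In Model 2, the first of these steps decides whether vertex $i$ has a loop.) Hence

$$
\mathbb EX_n^{(r)}=\frac{r!\,\Gamma(s)}{\Gamma(s+r/2)}\cdot\frac{\Gamma(N_n/2+r/2)}{\Gamma(N_n/2)}. \tag{6}
$$

The last factor is asymptotic to $(N_n/2)^{r/2}=(s/2)^{r/2}\beta_n^r$. Also, $x^r-x^{(r)}$ is a linear combination of the $x^{(j)}$ with $j<r$. So the moments of $X_n/\beta_n$ converge to those in (5). By the method of moments [2, Theorem 30.2],

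$$
X_n/\beta_n\ \text{ converges in distribution to }K_s. \tag{7}
$$

For $r=2$, formula (6) reads $b_n^2+\mathbb EX_n=\beta_n^2$. Since $0\le\mathbb EX_n\le b_n$, this gives

$$
1-\frac1{\beta_n}\le\frac{b_n^2}{\beta_n^2}\le1. \tag{8}
$$

### The upper bound

Apply Lemma 1 with $m=i+1$ and $A=3$. Its hypotheses hold, because $X_{i+1}\le3$ and, for $n\ge i+1$:

* in Model 1, $n\ge3$ and so $X_n\le n-1\le N_n-2$;
* in Model 2, $n\ge2$ and so $X_n\le n+1\le N_n-2$.

The inequalities

$$
\frac{N-2}{N}\le\Big(1-\frac1N\Big)^2\le\frac{N-1}{N+1}
$$

show that $q_n^2(N_n-2)$ is nondecreasing and $q_n^2(N_n-1)$ is nonincreasing. In particular,

$$
q_n^2\le\frac{N_{i+1}-1}{N_n-1}\le\frac{i+1}n\le\frac{2i}n .
$$

The two monotone sequences differ by $q_n^2\to0$, so they have a common limit $L>0$, which lies between them. Thus $c_n=\sqrt{L/s}\,/q_n$ satisfies

$$
1-\frac2{N_n}\le\frac{c_n^2}{\beta_n^2}\le1. \tag{9}
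$$

By (7) and (9), $X_n/c_n$ converges in distribution to $K_s$. Moreover, $X_n/c_n$ is a constant multiple of $q_nX_n$, and Kolmogorov distance is unchanged by a common rescaling. Lemma 1 therefore gives

$$
d_K(X_n/c_n,K_s)\le4q_n\le4\sqrt{2i/n}\qquad(n\ge i+1). \tag{10}
$$

It remains to replace $c_n$ by $b_n$. Put $\varepsilon=\sqrt{i/n}$. We may assume $\varepsilon<1/7$, since otherwise the upper bound is trivial. Then $n>49i$, so (10) applies, and both $1/\beta_n$ and $2/N_n$ are at most $\varepsilon$. By (8) and (9),

$$
|\log(b_n/c_n)|\le\tfrac12|\log(1-\varepsilon)|\le\varepsilon .
$$

The bound $\kappa_s(x)\le1/x$ from Lemma 2 gives $|K_s(tx)-K_s(x)|\le|\log t|$ for all $t>0$ and all $x$. Taking $t=b_n/c_n$, we conclude that

$$
d_K(X_n/b_n,K_s)\le d_K(X_n/c_n,K_s)+\varepsilon\le(4\sqrt2+1)\,\varepsilon\le7\varepsilon .
$$

### The lower bound

As in [10], the lower bound comes from the discreteness of $X_n$. Markov's inequality for $X_n^2$ gives $\mathbb P(X_n<2b_n)\ge3/4$. There are fewer than $2b_n$ positive integers below $2b_n$, so $X_n$ has an atom of mass at least $3/(8b_n)$. Since $K_s$ is continuous, the Kolmogorov distance is at least half this mass. By (8), $b_n^2\le N_n/s\le6n/i$. Hence

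$$
d_K(X_n/b_n,K_s)\ge\frac{3}{16\,b_n}\ge\frac{3}{16\sqrt6}\sqrt{\frac in}\ge\frac1{14}\sqrt{\frac in}.\qquad\blacksquare
$$

## 5. A remark on other urns

Lemma 1 is not specific to the two graph models. Suppose that (1) holds with a fixed initial value at least 1 and with $N_n=\gamma n+O(1)$, where $\gamma>1$. Then $X_n\le N_n-2$ for all large $n$, and $q_n$ has order $n^{-1/\gamma}$. So $q_nX_n$ is within $O(n^{-1/\gamma})$ of its limit in Kolmogorov distance.

With $\gamma=2$, this covers trees grown from an arbitrary seed, as well as the total degree of any fixed set of vertices in the model of Bollobás, Riordan, Spencer and Tusnády [3], which is Model 2. With $\gamma=(l+1)/l$, it gives the rate $n^{-l/(l+1)}$ found in [11] for Pólya urns with immigration, here under the normalisation $q_n$.
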